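# Exact Relations for Quark and Gluon Fragmentation Functions at All Twists and for Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the constraints that the QCD equations of motion and Lorentz invariance impose on collinear fragmentation functions. The solution holds at any twist and for any number of partons. The observed system may be a hadron of arbitrary spin or a group of hadrons. One finite formula expresses every intrinsic and kinematical function through twist-2 functions and multi-parton functions that contain no total transverse derivative. We also show that the solution is complete: apart from support and helicity conditions, the remaining functions obey only one family of relations, which starts at twist 4. As applications we give the twist-3 gluon relations for arbitrary spin and a twist-4 relation for the second transverse moment of the gluon fragmentation function. For spin 1/2 we recover the results of Koike, Yabe and Yoshida, with one correction.

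## 1 Introduction

Higher-twist fragmentation functions (FFs) describe spin asymmetries and power corrections in hard processes with identified hadrons. They come in three types [1]. Intrinsic FFs contain dependent field components, kinematical FFs are transverse-momentum moments, and dynamical FFs correlate three or more partons. The QCD equations of motion (e.o.m.) and the Lorentz invariance relations (LIRs) connect the three types. Without these relations a higher-twist cross section depends on the gauge and on the choice of light-cone vector.

The relations have been derived case by case from nonlocal operator identities. The method goes back to Balitsky and Braun, who applied it to the $1/Q^2$ correction in $e^+e^-$ annihilation [2]. At twist 3, the quark FFs of a spin-1/2 hadron were treated in [1] and those of a spin-1 hadron in [3]. Koike, Yabe and Yoshida solved the twist-3 gluon relations for spin 1/2 [4], extending work on gluon distributions [5]. At twist 4, e.o.m. relations for quark FFs are given in [6,7]. Moos and Vladimirov found the twist-2 and twist-3 parts of all transverse moments of quark distributions, and discussed FFs in an appendix [8]. To our knowledge there is no solution for FFs that keeps all multi-parton terms at every twist, and no proof that a given list of relations is complete.

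This paper supplies both. The solution is Eq. (25) (Result I), and its completeness is Result II in Sec. 2.5. Neither uses a local operator expansion, which is unavailable for FFs.

Several tools are borrowed. The reduction to independent fields is that of light-front quantization [9]. Spinor methods for twist decomposition appear in [8,10]. The variation of the light-cone direction is the reparametrization invariance of soft-collinear effective theory [11]. The operators $\tau,\bar\tau$ below are a form of the light-front spin operators of Leutwyler and Stern [12]. Total transverse derivatives were separated from genuine higher twist for transverse-momentum-dependent operators in [13].

Section 2 contains the general derivation. Section 3 works out gluon FFs at twists 3 and 4 and compares with known results. Section 4 is a summary.

## 2 Fragmentation functions of arbitrary twist

### 2.1 Intrinsic, kinematical and dynamical functions

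Let $\lambda,\mu$ be the columns of an $SL(2,\mathbb C)$ matrix, which we call the dyad. It defines four null vectors,

$$
w=\lambda^\dagger\sigma\lambda,\quad e=\lambda^\dagger\sigma\mu,\quad \bar e=\mu^\dagger\sigma\lambda,\quad v=\mu^\dagger\sigma\mu,\qquad w\cdot v=-e\cdot\bar e=2, \tag{1}
$$

where $\sigma=(1,\vec\sigma)$. A subscript $w,e,\bar e,v$ denotes contraction with that vector. Thus $K^2=K_wK_v-K_eK_{\bar e}$ and $K_T^2=K_eK_{\bar e}$.

Changes of the dyad are generated by

$$
L=\mu\cdot\partial_\lambda,\qquad R=\lambda\cdot\partial_\mu,\qquad H=[R,L]=\lambda\cdot\partial_\lambda-\mu\cdot\partial_\mu, \tag{2}
$$

and by their complex conjugates $\bar L,\bar R,\bar H$. Barred and unbarred generators commute. The nonzero actions of $L$ and $R$ on the vectors are

$$
Lw=e,\qquad L\bar e=v,\qquad Re=w,\qquad Rv=\bar e. \tag{3}
$$

We call the eigenvalues $(p,q)$ of $(H,\bar H)$ the weights. For $w,e,\bar e,v$ they are $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$.

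Every field at a point $x$ is dressed with the Wilson line $[x+\infty w,x]$. This is equivalent to the gauge $A_w=0$ with $A$ vanishing at $x+\infty w$. With $D=\partial-igA$ and $d\equiv\partial_w$,

$$
d^{-1}\phi(x)=-\int_0^\infty ds\,\phi(x+sw),\qquad A_\alpha=d^{-1}F_{w\alpha}. \tag{4}
$$

The observed system has momentum $P$, with $P^2=M^2>0$, and rest-frame angular momentum $\vec J$. For several hadrons, $\vec J$ includes their relative orbital motion, and one may work in fixed partial waves.

Let $\mathcal O$ and $\mathcal O'$ be products of fields and covariant derivatives on the light ray, with color indices contracted between them. We call $V=\mathcal O\otimes\mathcal O'$ a pair. Its fragmentation correlator is a matrix in the states $h,h'$ of the observed system:

$$
\langle h'|\Phi[V](\xi)|h\rangle=\sum_X\delta(\xi-K_w)\,\langle0|\mathcal O(0)|hX\rangle\langle h'X|\mathcal O'(0)|0\rangle,\qquad K=P+P_X. \tag{5}
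$$

A color average is understood. The correlator vanishes for $\xi<P_w$. When $P_w=1$, the variable $\xi$ equals $1/z$.

A total derivative gives $-iK$ on $\mathcal O$ and $iK$ on $\mathcal O'$. We identify pairs accordingly. The operators

$$
u=d^{-1}\partial_e=\frac{K_e}{K_w},\qquad \bar u=d^{-1}\partial_{\bar e}=\frac{K_{\bar e}}{K_w},\qquad \omega=d^{-1}\partial_v-u\bar u=\frac{K^2}{K_w^2} \tag{6}
$$

may then act on either side of the cut.

The independent ("good") fields are

$$
f=F_{w\bar e}\ \ (2,0),\qquad \bar f=F_{we}\ \ (0,2),\qquad \eta\ \ (1,0),\qquad \zeta\ \ (0,1), \tag{7}
$$

together with $\eta^\dagger$ and $\zeta^\dagger$. The weights are shown in parentheses. Here $\eta$ and $\zeta$ are the two Weyl components of a quark field contracted with $\lambda$ and $\lambda^*$.

A label $j$ on $d$, $u$ or $\bar u$ means that it acts on the $j$-th field of a product. We call an operator *dynamical* if it is a product of good fields acted on by

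- a power of $d$,
- a function of the ratios $d_j/d$, which selects the momentum fractions, and
- a polynomial in the relative transverse derivatives $u_j-u$ and $\bar u_j-\bar u$.

A pair $Y$ of such operators defines a dynamical FF. Its twist is the number of fields plus the number of transverse derivatives. The two-parton members of this class are exactly the twist-2 FFs. Kinematical FFs contain factors of $u$ or $\bar u$, and intrinsic FFs contain other field components.

**Assumptions.** We work in the setting of [1,3,4]. Operators are unrenormalized, and the e.o.m. hold inside matrix elements. Fields fall off along the light ray fast enough that Wilson lines can be differentiated without boundary terms and the resulting integrals exist. At twist 3 this means that the double-pole integrals of [4] converge. At higher twist, higher inverse powers of momentum fractions occur, finitely many in each relation. We assume their convergence and do not prove it.

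### 2.2 Relations from the QCD equations of motion

Write the Yang–Mills equation as $D^\alpha F_{\alpha\beta}=-gJ_\beta$, where $J_\beta=t^a\,\bar\psi\gamma_\beta t^a\psi$. Its $w$ component and the $(w,e,\bar e)$ component of the Bianchi identity are

$$
dF_{wv}=D_ef+D_{\bar e}\bar f+2gJ_w,\qquad dF_{e\bar e}=D_ef-D_{\bar e}\bar f. \tag{8}
$$

Put $f_1=\frac12(F_{wv}+F_{e\bar e})$ and $f_2=F_{ev}$. The six components of $F$ are $f,f_1,f_2$ and their conjugates. Adding the two equations in (8), and applying $L$ or $\bar L$ to the tensor indices of the sum, gives

$$
df_1=D_ef+gJ_w,\qquad df_2=D_ef_1+gJ_e,\qquad D_vf=D_{\bar e}f_1-gJ_{\bar e}. \tag{9}
$$

Let $\eta_1,\zeta_1$ be the quark components along $\mu,\mu^*$. With a suitable relative phase of $\eta$ and $\zeta$, the Dirac equation reads

$$
\begin{aligned}
d\eta_1&=D_e\eta+m_q\zeta,& D_v\eta&=D_{\bar e}\eta_1-m_q\zeta_1,\\
d\zeta_1&=D_{\bar e}\zeta+m_q\eta,& D_v\zeta&=D_e\zeta_1-m_q\eta_1.
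\end{aligned} \tag{10}
$$

The current $J_w$ is bilinear in good fields. These equations therefore determine, in order, $f_1,\eta_1,\zeta_1$, then the other components of $J$, then $f_2$ and $A_v=d^{-1}(f_1+\bar f_1)$, and finally $\partial_v$ of each good field. This is the reduction of [9]. It exhausts the e.o.m., because the good fields are unconstrained data on the plane $w\cdot x=0$.

Now write $u_j=u+(u_j-u)$, and likewise for $\bar u_j$. Every pair becomes a finite sum

$$
V=\sum_{n,m}u^n\bar u^m\,Y_{nm},\qquad Y_{nm}\ \text{dynamical}. \tag{11}
$$

By (3), $R$ annihilates the good fields, $d_j$ and $\bar u_j$, while $Ru_j=Ru=1$. So $R$ and $\bar R$ act on (11) as $\partial/\partial u$ and $\partial/\partial\bar u$. Hence the decomposition is unique, and a pair is dynamical exactly when $R$ and $\bar R$ annihilate it.

For the gluon field the reduction gives

$$
\begin{aligned}
f_1&=uf+B,\qquad B=d^{-1}\big(gJ_w-ig[d^{-1}\bar f,f]\big),\\
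f_2&=uf_1+d^{-1}\big(gJ_e-ig[d^{-1}\bar f,f_1]\big),\\
\omega f&=\bar uB+d^{-1}\big(ig[A_v,f]-ig[d^{-1}f,f_1]-gJ_{\bar e}\big).
\end{aligned} \tag{12}
$$

All intrinsic FFs are thus reduced to the functions $\Phi[u^n\bar u^mY]$. It remains to eliminate $u$ and $\bar u$.

### 2.3 Constraint relations from Lorentz invariance

We differentiate (5) with respect to the dyad at fixed $P$ and $\xi$. Using $LK_w=K_e$ and $HK_w=K_w$ in the delta function, we obtain

$$
L\Phi[V]=\Phi[LV]-\theta\,\Phi[uV],\qquad H\Phi[V]=\Phi[HV]-\theta\,\Phi[V],\qquad R\Phi[V]=\Phi[RV], \tag{13}
$$

together with the barred versions. Here $\theta\varphi\equiv\partial_\xi(\xi\varphi)$. We abbreviate

$$
\hat p=p-\theta,\qquad \hat q=q-\theta .
$$

The generator $L$ also turns the Wilson lines. In the gauge (4), a line along $w+\epsilon\alpha$ equals $1+ig\epsilon\int_0^\infty ds\,A_\alpha(x+sw)$ to first order in $\epsilon$. For a dressed field this gives

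$$
L\phi=(L\text{ acting on the indices of }\phi)-ig\,(d^{-2}\bar f)\,\phi, \tag{14}
$$

where the last product is a commutator for gluons. The index term is $2f_1$ for $f$ and $\eta_1$ for $\eta$. It vanishes for $\bar f$ and $\zeta$.

For an operator or pair $Z$ of weight $p$ with $RZ=0$, define

$$
\tau Z=LZ-p\,uZ. \tag{15}
$$

Define $\bar\tau=\bar L-q\bar u$ in the same way. We have $R\tau Z=HZ-pZ=0$, and $\tau$ commutes with $\bar R$. So $\tau$ maps dynamical objects to dynamical objects, and it lowers $p$ by 2. On pairs,

$$
\tau(\mathcal O\otimes\mathcal O')=\tau\mathcal O\otimes\mathcal O'+\mathcal O\otimes\tau\mathcal O'.
$$

Equations (9), (10) and (14) give

$$
\begin{aligned}
\tau f&=-ig[d^{-2}\bar f,f]+2B, & \tau\bar f&=-ig[d^{-2}\bar f,\bar f],\\
\tau\eta&=-ig(d^{-2}\bar f)\eta+d^{-1}\big(m_q\zeta-ig(d^{-1}\bar f)\eta\big), & \tau\zeta&=-ig(d^{-2}\bar f)\zeta.
\end{aligned} \tag{16}
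$$

The action of $\bar\tau$ follows by exchanging $f\leftrightarrow\bar f$ and $\eta\leftrightarrow\zeta$. Also $\tau\mathcal O^\dagger=(\bar\tau\mathcal O)^\dagger$.

The operator $\tau$ commutes with $d$. On a product of operators $Z,Z'$ of weights $p,p'$,

$$
\tau(ZZ')=(\tau Z)Z'+Z(\tau Z')+p\,(uZ)Z'+p'Z(uZ')-(p+p')\,u(ZZ'). \tag{17}
$$

For general kernels one also uses $Ld_j=u_jd_j$, $Lu_j=-u_j^2$ and $L\bar u_j=\omega_j$. These rules determine all powers of $\tau,\bar\tau,\omega$ on any dynamical pair.

Counting $m_q$ as one unit of twist, $\tau$ and $\bar\tau$ raise the twist by one and $\omega$ raises it by two. None of them lowers the number of fields. On a single gluon or massless quark field, each of them adds at least one field.

Finally, insert $V=u^nZ$ in (13) and use $Lu=-u^2$. The result is

$$
(\hat p-n)\,\Phi[u^{n+1}Z]=L\Phi[u^nZ]-\Phi[u^n\tau Z]. \tag{18}
$$

This equation and its barred version are the general LIRs.

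### 2.4 Solution in terms of dynamical functions

The operator $a-\theta$ is invertible on fragmentation correlators for every constant $a$, because its zero mode $\xi^{a-1}$ violates the support condition. For $k\ge1$,

$$
(a-\theta)^{-k}\varphi(\xi)=\frac{(-1)^k\,\xi^{a-1}}{(k-1)!}\int_0^\xi\frac{d\xi'}{\xi'^{\,a}}\,\ln^{k-1}\!\Big(\frac{\xi}{\xi'}\Big)\,\varphi(\xi'). \tag{19}
$$

The integrand vanishes below $\xi'=P_w$, so no condition at small $z$ is needed. By partial fractions, every rational function of $\theta$ is a well-defined operator. It commutes with $L$ and $\bar L$.

**Powers of $u$.** Write $x^{\underline n}=x(x-1)\cdots(x-n+1)$. The solution of (18) is

$$
\Phi[u^nZ]=\sum_{k=0}^n c_{nk}(\hat p)\,L^{n-k}\Phi[\tau^kZ],\qquad c_{nk}(x)=(-1)^k\binom nk\frac{x-2k+1}{(x-k+1)^{\underline{n+1}}}. \tag{20}
$$

This holds for $n=0$. Assume it for $n$, and insert it in (18) for $Z$ and for $\tau Z$, whose weight is $p-2$. The induction step requires

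$$
(x-n)\,c_{n+1,k}(x)=c_{nk}(x)-c_{n,k-1}(x-2).
$$

Over the common denominator $(x-k+1)^{\underline{n+2}}$, this is the identity

$$
\binom nk(x-k-n)+\binom n{k-1}(x-k+1)=\binom{n+1}k(x-n).
$$

**Mixed powers.** For dynamical $Y$, the pair $Z=\bar u^mY$ is annihilated by $R$ and has the same weight $p$ as $Y$. So (20) applies to it. From $L\bar u=\omega$ and $L\omega=-2u\omega$ we get $[\tau,\bar u]=\omega$ and $[\tau,\omega]=0$. Therefore

$$
\tau^k(\bar u^mY)=\sum_j\binom kj m^{\underline j}\;\bar u^{m-j}\,\omega^j\tau^{k-j}Y. \tag{21}
$$

The pair $\omega^j\tau^{k-j}Y$ is dynamical, with second weight $q-2j$. The barred version of (20) then removes $\bar u^{m-j}$. Only derivatives $L^a\bar L^b$ of dynamical FFs are left.

**Derivatives with respect to the dyad.** Work in the rest frame of $P$. Take the reference dyad $\lambda_0=(M^{-1/2},0)^T$, $\mu_0=(0,M^{1/2})^T$, for which $P_w=1$ and $P_e=0$. A dynamical FF depends on $\lambda$ only. Homogeneity and rotational covariance give

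$$
\Phi[Y](c\,U\lambda_0)=c^{\hat p}\,\bar c^{\,\hat q}\;\mathcal D(U)\,\Phi[Y](\lambda_0)\,\mathcal D(U)^{-1},\qquad c\in\mathbb C^*,\quad U\in SU(2), \tag{22}
$$

where $\mathcal D$ represents rotations on the observed system. Rotations about the third axis give the selection rule

$$
[J_3,\Phi[Y]]=\tfrac12(p-q)\,\Phi[Y].
$$

Now $\lambda_0+t\mu_0=\rho^{1/2}U\lambda_0$, with $\rho=1+M^2t\bar t$ and

$$
U=\rho^{-1/2}\begin{pmatrix}1&-M\bar t\\ Mt&1\end{pmatrix},\qquad \mathcal D(U)=e^{MtJ_-}\,\rho^{-J_3}\,e^{-M\bar tJ_+}.
$$

Define $\mathcal J\Phi=[J_-,\Phi]$ and $\bar{\mathcal J}\Phi=-[J_+,\Phi]$. The selection rule turns (22) into

$$
\Phi[Y](\lambda_0+t\mu_0)=\sum_{a,b}\frac{(Mt)^a(M\bar t)^b}{a!\,b!}\,\rho^{\,\hat q-b}\,\mathcal J^a\bar{\mathcal J}^b\,\Phi[Y]. \tag{23}
$$

Expanding $\rho^{\hat q-b}$ gives $L^a\bar L^b\Phi[Y]=\Lambda_{ab}(\hat q)\Phi[Y]$ at the reference dyad, where

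$$
\Lambda_{ab}(x)=M^{a+b}\sum_{i=0}^{\min(a,b)}i!\binom ai\binom bi\,(x-b+i)^{\underline i}\;\mathcal J^{a-i}\bar{\mathcal J}^{b-i}. \tag{24}
$$

Combining (20), (21) and (24) proves the main formula.

**Result I.** *For every dynamical pair $Y$ of weights $(p,q)$ and all $n,m\ge0$,*

$$
\boxed{\begin{aligned}
\Phi[u^n\bar u^mY]=\sum_{k=0}^n\ \sum_{j=0}^{\min(k,m)}\ \sum_{l=0}^{m-j}\ &\binom kj m^{\underline j}\;c_{nk}(\hat p)\;c_{m-j,\,l}(\hat q-2j)\\
&\times\Lambda_{n-k,\;m-j-l}(\hat q-2j-2l)\;\Phi\big[\omega^j\bar\tau^{\,l}\tau^{k-j}Y\big].
\end{aligned}} \tag{25}
$$

*Every correlator on the right is dynamical. Together with (11), this expresses every intrinsic and kinematical FF through dynamical FFs.*

Let $Y$ consist of two gluons or two massless quarks. Then all terms except $k=j=l=0$ contain at least three partons, and

$$
\Phi[u^n\bar u^mY]=\frac{\Lambda_{nm}(\hat q)}{\hat p^{\underline n}\,\hat q^{\underline m}}\,\Phi[Y]+(\text{multi-parton terms}). \tag{26}
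$$

The first term is the Wandzura–Wilczek part, including all hadron mass corrections. With (12), Eq. (25) covers all 36 components of the two-gluon correlator and all their transverse moments.

The derivation is unchanged if the Lorentz scalar $\delta(s-K^2)$ is inserted in (5), as in a fragmenting jet function [14]. The condition $P_X^2\ge0$ then gives $K_T^2\le(\xi-1)(s-\xi M^2)$. A distribution of compact support is fixed by its moments. At fixed $s$, Eq. (25) therefore determines the entire $K_T$ dependence from $K_T$-integrated functions.

### 2.5 Completeness of the relations

Since $\omega$ may act on either side of the cut, dynamical FFs obey

$$
\Phi[\omega\mathcal O\otimes\mathcal O']=\Phi[\mathcal O\otimes\omega\mathcal O'], \tag{27}
$$

with both sides reduced by the e.o.m. These relations start at twist 4. We now show that there are no others.

**Result II.** *Assign a matrix-valued distribution $\Phi[Y](\xi)$ linearly to each dynamical pair, at the reference dyad. Require only:*

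1. *support in $\xi\ge1$, and $\Phi[K_wY]=\xi\,\Phi[Y]$;*
2. *the selection rule $[J_3,\Phi[Y]]=\frac12(p-q)\Phi[Y]$;*
3. *the relations (27).*

*Then the assignment has a unique extension to all pairs and all dyads that respects the support condition, the e.o.m., translation invariance, rotational covariance and the identities (13). It is given by (11) and (25).*

Uniqueness is Result I. We construct the extension in four steps.

*Step 1.* Let $\mathcal V$ be the space of pairs modulo the e.o.m. and the transfer of total derivatives across the cut. By (6), such transfers are generated by those of $d$, $u$, $\bar u$ and $\omega$. By Sec. 2.2, $\mathcal V=\mathcal Y[u,\bar u]$, where $\mathcal Y$ is the space of dynamical pairs modulo the transfers of $d$ and $\omega$. Conditions 1 and 3 make $\Phi$ well defined on $\mathcal Y$.

Extend $\Phi[Y]$ to all $\lambda$ by (22). The only ambiguity in writing $\lambda=cU\lambda_0$ is a rotation about the third axis, and condition 2 removes it. The resulting function is annihilated by $R$ and $\bar R$ and has weights $(\hat p,\hat q)$.

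*Step 2.* Allow rational functions of $\theta$ as coefficients in $\mathcal V$, and put

$$
\mathcal L=L-\theta u,\qquad \bar{\mathcal L}=\bar L-\theta\bar u .
$$

Using $Ru=1$ and $L\bar u=\bar Lu=\omega$, one checks that $(\mathcal L,R,H-\theta)$ and the barred set obey the same commutation relations as the generators (2). The identities (13) say that $\Phi$ intertwines these two actions.

The algebra leading to (20) and (21) holds in $\mathcal V$, with $\mathcal L$ in place of $L$. It shows that every element can be written as

$$
V=\sum_{a,b}\mathcal L^a\bar{\mathcal L}^b\,Y'_{ab},\qquad Y'_{ab}\ \text{dynamical}.
$$

This form is unique. Suppose such a sum vanishes, and choose a nonzero $Y'_{ab}$ with $a+b$ maximal. Applying $R^a\bar R^b$ kills all the other terms. It multiplies each weight component of $Y'_{ab}$ by $a!\,b!\,\hat p^{\underline a}\hat q^{\underline b}$, which is a nonzero polynomial in $\theta$. Hence $Y'_{ab}=0$, a contradiction.

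*Step 3.* We may therefore define

$$
\Phi[\mathcal L^a\bar{\mathcal L}^bY]=L^a\bar L^b\,\Phi[Y],
$$

with rational functions of $\theta$ acting through (19). This intertwines $L$, $\bar L$, $H$ and $\bar H$ by construction. It also intertwines $R$: on both sides, $R$ lowers $a$ by one and multiplies by $a(\hat p-a+1)$. The same holds for $\bar R$. So (13) is satisfied. The support and the rotational covariance are preserved by $L$, $\bar L$ and (19).

*Step 4.* It remains to check $\Phi[K_wV]=\xi\Phi[V]$ for all $V$. Since $\xi\theta=(\theta-1)\xi$, define

$$
S\big(r(\theta)V\big)=r(\theta-1)K_wV .
$$

Then $\mathcal LSV=K_wLV-(\theta-1)uK_wV=S\mathcal LV$, and likewise for $\bar{\mathcal L}$. The equality $\Phi[SV]=\xi\Phi[V]$ holds for dynamical pairs, so it holds for all pairs. This completes the proof.

In short, every linear identity that follows from the e.o.m. and Poincaré invariance is a consequence of (11), (25) and conditions 1–3. In particular, these principles impose no relation among the three-parton twist-3 FFs beyond support and helicity conservation, for any spin. Hermiticity, parity, positivity, the support in individual parton fractions and sums over hadron species are separate conditions, which Result II does not address.

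## 3 Gluon fragmentation functions at twists 3 and 4

### 3.1 Twist-3 relations for arbitrary spin

For $\alpha,\beta,\gamma\in\{e,\bar e\}$, define

$$
\Gamma^{\alpha\beta}=\Phi[F_{w\alpha}\otimes F_{w\beta}],\qquad Q^\alpha=\Phi[F_{w\alpha}\otimes gJ_w],\qquad N^{\alpha\beta\gamma}=i\,\Phi\big[F_{w\alpha}\otimes g[F_{w\beta},F_{w\gamma}]\big]. \tag{28}
$$

In $N^{\alpha\beta\gamma}$, the field $F_{w\beta}$ carries the fraction $\xi_1$ and $F_{w\gamma}$ carries $y=\xi-\xi_1$. The support is $0<\xi_1<\xi$ [4,15].

To the right of the cut, $d$ is $i$ times the momentum fraction. Equation (16) then gives, for $T^{\alpha\beta}\equiv\Phi[F_{w\alpha}\otimes\tau F_{w\beta}]$,

$$
T^{\alpha e}=-\int d\xi_1\frac{N^{\alpha ee}}{y^2},\qquad T^{\alpha\bar e}=-\int d\xi_1\,W\,N^{\alpha\bar ee}-\frac{2i}{\xi}Q^\alpha,\qquad W=\frac2{\xi y}+\frac1{y^2}. \tag{29}
$$

Let $\bar T^{\alpha\beta}$ be the same quantity with $\bar\tau$ in place of $\tau$. It follows from (29) by exchanging $e\leftrightarrow\bar e$ in all labels except $\alpha$.

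Hermiticity gives $\Phi[\mathcal O\otimes\mathcal O']^\dagger=\Phi[\mathcal O'^\dagger\otimes\mathcal O^\dagger]$. The case $n=1$, $m=0$ of (25) becomes

$$
\Phi[K_e\,F_{w\alpha}\otimes F_{w\beta}]=\xi^p\int_1^\xi\frac{d\xi'}{\xi'^{\,p}}\Big\{T^{\alpha\beta}+\big(\bar T^{\bar\beta\bar\alpha}\big)^\dagger-M\,[J_-,\Gamma^{\alpha\beta}]\Big\}(\xi'). \tag{30}
$$

Here $p=4$ for $\alpha\beta=\bar e\bar e$, $p=2$ for $e\bar e$ and $\bar ee$, and $p=0$ for $ee$. The intrinsic FFs follow from (12):

$$
\Phi[F_{w\alpha}\otimes f_1]=\frac1\xi\Big\{\Phi[K_e\,F_{w\alpha}\otimes f]-\int d\xi_1\frac{N^{\alpha\bar ee}}{y}-iQ^\alpha\Big\}. \tag{31}
$$

Equations (30) and (31), their barred versions and their Hermitian conjugates solve the twist-3 gluon sector for any observed system.

For a hadron of spin $j_h$, expand each matrix in spherical tensors $t^\ell_\kappa$ with $\ell\le2j_h$, and use

$$
[J_-,t^\ell_\kappa]=\sqrt{(\ell+\kappa)(\ell-\kappa+1)}\;t^\ell_{\kappa-1}.
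$$

Each rank $\ell$ then obeys its own relation. Two features are absent for spin 1/2.

- **From spin 1 on**, the gluon transversity FF, $\Gamma^{\bar e\bar e}=h(\xi)\,t^2_2$, supplies a twist-2 term in the $p=4$ channel:
$$
\Phi[K_e\,f\otimes f]=-2M\xi^4\int_1^\xi\frac{d\xi'}{\xi'^4}\,h(\xi')\;t^2_1+(\text{three-parton terms}). \tag{32}
$$
- **From spin 3/2 on**, the $p=0$ channel opens. It transfers three units of helicity.

For hadron pairs, the same formulas apply in each partial wave.

### 3.2 Comparison with known results

For spin 1/2 we use the functions of [4], omitting their hats and absorbing $g$ in $\widetilde D_{FT}$. Put $\epsilon^\alpha=\epsilon^{\alpha PwS_\perp}$, and let $N_2'$ denote $N_2$ with $\xi_1\to\xi-\xi_1$. Contracting the parametrizations of [4] with $e$ and $\bar e$ gives

$$
\begin{aligned}
N^{e\bar ee}&=-2iM\epsilon^e(N_1-N_2'), & N^{\bar eee}&=-2iM\epsilon^e(N_2-N_2'),\\
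N^{\bar e\bar ee}&=-2iM\epsilon^{\bar e}(N_1+N_2), & Q^\alpha&=M\epsilon^\alpha\widetilde D_{FT}.
\end{aligned}
$$

The same relations hold with $e\leftrightarrow\bar e$. The two-gluon correlators are

$$
\begin{aligned}
\Phi[K_e\bar f\otimes f]&=-M\epsilon^e\big(G_T^{(1)}+i\Delta G_T^{(1)}\big),\\
\Phi[K_ef\otimes f]&=-M\epsilon^{\bar e}\Delta H_T^{(1)},\\
M[J_-,\Gamma^{e\bar e}]&=-2iM\epsilon^e\Delta G .
\end{aligned}
$$

Equation (30) then yields

$$
G_T^{(1)}+i\Delta G_T^{(1)}=-2i\xi^2\int_1^\xi\frac{d\xi'}{\xi'^2}\Big\{\Delta G-\frac{\widetilde D_{FT}}{\xi'}+\int d\xi_1\Big[W(N_1-N_2')-\frac{(N_2-N_2')^*}{y^2}\Big]\Big\}, \tag{33}
$$

$$
\Delta H_T^{(1)}=4\xi^4\int_1^\xi\frac{d\xi'}{\xi'^4}\,{\rm Im}\Big\{\int d\xi_1\,W(N_1+N_2)-\frac{\widetilde D_{FT}}{\xi'}\Big\}. \tag{34}
$$

The braces are evaluated at $\xi'$.

The real part of (33) and Eq. (34) agree term by term with the $T$-odd solutions in Sec. 3.4 of [4]. The imaginary part of (33) agrees with what follows from the $T$-even e.o.m. relation of [4] and its solution for $\Delta G_{3T}$. It differs from the solution for $\Delta G_T^{(1)}$ printed in the December 2019 preprint. There the twist-2 term has coefficient $+1$ instead of $-2$, and the dynamical terms have the opposite sign. That printed expression is thus inconsistent with the other relations of [4], and (33) corrects it.

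Result II conflicts with one statement in [3]. Equation (26) of that paper constrains the spin-1 quark function $\hat H_{TT}$ alone, as a consequence of the Dirac equation. This sector has the structure $S_{TT}^{\nu\alpha}\sigma_{\alpha\beta}n^\beta$, where $\nu$ is the index of the transverse derivative or field. The Dirac equation contracts $\nu$ with $\gamma_\nu$, and $\gamma_\nu\gamma_\alpha S_{TT}^{\nu\alpha}=0$ for a symmetric traceless tensor. We therefore find no such constraint. The corresponding kinematical function is fixed instead by the LIR (18) with $p=0$.

Two further checks test the formulas beyond twist 3.

First, the definitions imply $[\tau,\bar\tau]=(p-q)\,\omega$, so $\frac12[\tau,\bar\tau]f=\omega f$. For the terms bilinear in gluon fields, both (12) and (16)–(17) give

$$
\frac{ig}{d\,d_1}\Big\{(u_1-u_2)[f,f]+(\bar u_1-\bar u)[\bar f,f]\Big\},
$$

where 1 and 2 label the entries of the commutator.

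Second, take a scalar pair, for which $\tau Y=\bar\tau Y=0$ and $p=q=0$, and a spinless hadron at fixed $K^2=s$. The unintegrated correlator is then a function $C(\nu)$ of $\nu=2K\cdot P$. Direct integration gives, up to a constant factor,

$$
\Phi_n\equiv\Phi[(u\bar u)^nY]=\xi^{-n}\int_{\nu_0}^\infty d\nu\,(\nu-\nu_0)^nC(\nu),\qquad \nu_0=\frac s\xi+M^2\xi .
$$

Differentiating, $(\theta+n-1)\Phi_n=n(s/\xi^2-M^2)\Phi_{n-1}$. Equation (25) gives

$$
\Phi_n=n!\sum_jc_{nj}(-\theta)\,M^{2(n-j)}\,\Phi[\omega^jY].
$$

This satisfies the same recursion for every $n$, by the identity below (20).

### 3.3 A twist-4 relation

For $n=m=1$, Eq. (25) reads

$$
\begin{aligned}
\Phi[u\bar uY]={}&\frac1{\hat p\hat q}\Big\{M^2(\mathcal J\bar{\mathcal J}+\hat q)\Phi[Y]-M\mathcal J\Phi[\bar\tau Y]-M\bar{\mathcal J}\Phi[\tau Y]+\Phi[\bar\tau\tau Y]\Big\}\\
&-\frac1{\hat p}\,\Phi[\omega Y].
\end{aligned} \tag{35}
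$$

Take $Y=\bar f\otimes f$, so that $p=q=2$. Denote the spin average of $\Phi[V]$ by $\langle V\rangle$. The commutator terms drop out of this average, and (19) gives

$$
\langle K_T^2\,\bar f\otimes f\rangle(\xi)=\xi^3\int_1^\xi\frac{d\xi'}{\xi'^2}\Big\{-M^2\langle\bar f\otimes f\rangle+\langle\bar f\otimes\omega f\rangle+\Omega\,\ln\frac\xi{\xi'}\Big\}(\xi'), \tag{36}
$$

where $\Omega=\langle\bar\tau\tau Y\rangle$. Using $\bar\tau\tau f=\tau\bar\tau f-2\omega f$ and hermiticity,

$$
\Omega=2\,{\rm Re}\langle\bar f\otimes\tau\bar\tau f\rangle-2\langle\bar f\otimes\omega f\rangle+\langle(\tau f)^\dagger\otimes\tau f\rangle+\langle(\bar\tau f)^\dagger\otimes\bar\tau f\rangle. \tag{37}
$$

The operators $\omega f$, $\tau f$ and $\bar\tau f$ are given by (12) and (16). The remaining one follows from (17):

$$
\tau\bar\tau f=-ig\Big\{[d^{-2}\tau f,f]+[d^{-2}f,\tau f]+2[d^{-2}f,uf]-2u[d^{-2}f,f]\Big\}. \tag{38}
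$$

Equation (36) expresses the second transverse moment of the unpolarized gluon FF through the twist-2 FF and three- and four-parton FFs. The first nontrivial case of (27) also appears here: it states that $\langle\bar f\otimes\omega f\rangle$ is real.

## 4 Summary

We have solved the e.o.m. relations and LIRs for quark and gluon FFs at every twist, for any number of partons and any observed hadronic system. The e.o.m. remove the dependent field components. Lorentz invariance removes all total transverse derivatives through the closed formula (25), and the support condition $z\le1$ fixes all integration constants. The FFs that remain obey no further relation of this origin except the helicity selection rule and (27).

The twist-3 gluon relations of [4] are the first-order, spin-1/2 case of this solution. Equations (30) and (31) extend them to arbitrary spin, and (36) is an explicit twist-4 relation.

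As in the earlier work, these results concern unrenormalized operators and assume that the integrals over parton fractions converge at the endpoints. A proof of that convergence, and the form of the relations after renormalization, remain open.
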